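\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{tmp}{Theorem $\mathbf{1'}$}

\newcommand{\M}{\overline{M}_{0,n}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Nef line bundles and Koszul embeddings of $\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Summary of Results}
For $n\geq 3$, let $\M$ be the moduli space of stable $n$-pointed rational
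curves over $\com$, and let $\Delta$ be its boundary divisor. The log
canonical bundle
$$\kappa=\omega_{\M}(\Delta)$$
is ample. It has degree 1 on every one-dimensional boundary stratum, or
{\em F-curve}. No ample line bundle has smaller degree on any of these
curves.

Pandharipande [P] studied the linear series of the products of the
cotangent lines $\LL_1,\ldots,\LL_n$. These bundles span a small part of
the nef cone. The results below apply to every nef line bundle after one
twist by $\kappa$. Recall that a graded algebra $R$ with $R_0=\com$ is
{\em Koszul} if $\Tor_i^R(\com,\com)$ is concentrated in degree $i$ for
all $i$. Such an algebra has generators of degree 1 and relations of
degree 2.

\begin{tm}\label{koszul}
Let $N_1,\ldots,N_r$ be nef line bundles on $\M$, and let
$B_i=\kappa\otimes N_i$. Then the ring
$$R=\bigoplus_{x_1,\ldots,x_r\geq 0}
H^0(\M,\,B_1^{x_1}\otimes\cdots\otimes B_r^{x_r}),$$
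graded by $x_1+\cdots+x_r$, is Koszul.

In particular, $\kappa\otimes N$ is very ample for every nef line bundle
$N$. It embeds $\M$ as a projectively normal, arithmetically
Cohen--Macaulay variety whose ideal is generated by quadrics.
\end{tm}

A very ample line bundle has {\em property $(\mathrm{N}_p)$} if the
embedding is projectively normal, the ideal is generated by quadrics, and
the next $p-1$ steps of its minimal resolution are linear.

\begin{tm}\label{syz}
For every $p\geq 1$ and every nef line bundle $N$ on $\M$, the bundle
$\kappa^p\otimes N$ has property $(\mathrm{N}_p)$.
\end{tm}

The case $r=1$, $N_1=\oh$ of Theorem \ref{koszul} is due to Keel and
Tevelev [KT]. For arbitrary nef twists, the general theorems of Ein and
Lazarsfeld [EL] and Pareschi [Pa] apply to adjoint bundles containing a
power of $\kappa$ that grows linearly with $n$. Vanishing theorems for
another special family, the nef bundles pulled back from permutohedral
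varieties, are proved in [EFL].

The powers of $\kappa$ in Theorems \ref{koszul} and \ref{syz} do not
depend on $n$. The bundle $N$ is not assumed to be semiample or effective,
and no description of the nef cone is used. None is available in general:
$\M$ is not a Mori dream space for $n\geq 7$ ([CT], [Br]), and the
F-conjecture, which predicted that nefness can be tested on F-curves, is
false for large $n$ [F].

The proof descends the ladder of forgetful maps, as in [P] and [KT]. The
translation of the Koszul property into vanishing statements along
diagonals is standard; see [Pa], [IM]. At each rung, the ideal of the
relative diagonal is filtered by external products, in the manner of
Orlov's decompositions for projective bundles and blow-ups [O]. The
positivity of the resulting direct images is tested on fiber products, an
idea of Viehweg [V]. The main point is that successive filtrations can be
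chosen so that they remove different special points from each component
of the curve. Stability then leaves at least one special point, which is
enough for a vanishing theorem.

\subsection{Examples}
The twist in Theorem \ref{koszul} cannot be lowered on any F-curve, as the
case $N=\oh$ shows. Where the F-conjecture holds, a line bundle $B$ of
degree at least $p$ on all F-curves has $B\otimes\kappa^{-p}$ nef. The
conjecture is known for $n\leq 7$ by [KM] and for $n=8$ by [FM].

\begin{cor}
If $n\leq 8$, every ample line bundle on $\M$ is very ample and has a
Koszul section ring. It has property $(\mathrm{N}_p)$ if its degree on
every F-curve is at least $p$.
\end{cor}

For any $n$, let $\LL_{i,j}$ be the pull-back of $\LL_i$ from
$\overline{M}_{0,j}$. The induction of [P] is carried out on the monomials
$\bigotimes\LL_{i,j}^{x_{i,j}}$ with $x_{i,j}\geq 0$. Since
$\kappa=\bigotimes_{j=4}^n\LL_{j,j}$, Theorem \ref{koszul} applies to all
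such monomials with $x_{j,j}\geq 1$ for $4\leq j\leq n$, and to their
products with any nef bundle.

Nothing is claimed here about an ample bundle $B$ for which
$B\otimes\kappa^{-1}$ is not nef. Characteristic 0 is needed for the
Kawamata--Viehweg theorem in Lemma \ref{vanish}.

\section{The Line bundle $\kappa$ and the Universal curve}
\subsection{Expressions for $\kappa$}
Write $X_k=\overline{M}_{0,k}$, with log canonical bundle $\kappa_k$, and
let $[k]=\{1,\ldots,k\}$. The map $\rho:X_{k+1}\to X_k$ forgetting the
last marking is the universal curve. Let $\sigma_1,\ldots,\sigma_k$ be its
sections, and let
$$\lambda=\omega_\rho(\sigma_1+\cdots+\sigma_k)\cong\LL_{k+1}.$$
The following facts are standard; see [P] and [KT]. The cotangent lines are
globally generated, and
\begin{equation}\label{rec}
\kappa_{k+1}\cong\rho^*\kappa_k\otimes\lambda .
\end{equation}
By (\ref{rec}) and symmetry, $\kappa_k\otimes\LL_i^{-1}$ is nef for every
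$i$. The bundle $\lambda(-\sigma_i)$ is nef, since it is the pull-back of a
cotangent line under the map forgetting $i$. On a boundary divisor
$D_T\cong X_a\times X_b$, the bundle $\kappa_k$ restricts to
$\kappa_a\boxtimes\kappa_b$. The conormal bundle of $D_T$ is the product of
the two cotangent lines at the node, so it is nef.

\subsection{Strata}\label{strata}
A {\em stratum} of $X_k$ is a nonempty intersection of boundary divisors,
or $X_k$ itself. The boundary has simple normal crossings, and each stratum
is a product of spaces $X_a$.

Fix $k\geq 3$, and write $S=X_k$ and $\CC=X_{k+1}$. If $W\subset\CC$ is a
stratum, then $V=\rho(W)$ is a stratum of $S$, and there are two cases.
\begin{enumerate}
\item[(a)] $W\to V$ is an isomorphism, and $W$ is the section traced out by
a marking or a node. Then $\lambda|_W$ is trivial.
\item[(b)] $W$ is an irreducible component of $\rho^{-1}(V)$. Then $W\to V$
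is pulled back from the universal curve of a factor $X_a$ of $V$. Its
$a\geq 3$ marked sections are called {\em special}, and $\lambda|_W$ is
$\omega_{W/V}$ twisted by their sum.
\end{enumerate}

For $T\subset[k]$ with $|T|\geq 2$, define a stratum $S_T\subset S$, a
stratum $\iota_T:\CC_T\hookrightarrow\CC$, and a divisor $s_T\subset\CC_T$
as follows.
\begin{itemize}
\item If $|T|\leq k-2$, then $S_T=D_T$ and $\CC_T=D_{T\cup\{k+1\}}$. The
fiber of $\CC_T$ is the side of the node which carries $T$, and $s_T$ is
the section given by that node.
\item If $T=[k]\setminus\{l\}$, then $S_T=S$, $\CC_T=\CC$, and
$s_T=\sigma_l$.
\item If $T=[k]$, then $S_T=S$, $\CC_T=\CC$, and $s_T$ is empty.
\end{itemize}
Let $\rho_T:\CC_T\to S_T$ be the projection, and let
$A_T=\oh_{\CC_T}(-s_T)$. For $T\neq[k]$, let $\LL_T$ be the cotangent line
of $\rho_T$ along $s_T$. By the preceding subsection,
\begin{equation}\label{surplus}
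\kappa_k|_{S_T}\otimes\LL_T^{-1}\ \text{ is nef.}
\end{equation}

\subsection{The Relative diagonal}
From now on, all direct images, inverse images and tensor products are
derived. A bounded complex is {\em built from} a collection of complexes if
it belongs to the smallest class which contains $0$ and the collection and
is closed under isomorphism, extension, and the shift $P\mapsto P[1]$.
Exact functors preserve this relation. If the members of the collection
have no hypercohomology in positive degrees, neither does anything built
from them.

Let $Y=\CC\times_S\CC$, with diagonal $D$. For a bounded complex $F$ on
$\CC$, define
$$\Ms_\rho(F)=\mathrm{pr}_{2*}(I_D\otimes \mathrm{pr}_1^*F).$$
By flat base change there is a distinguished triangle
$\Ms_\rho(F)\to\rho^*\rho_*F\to F$.

\begin{lm}\label{diag}
Choose any $l\in[k]$. Then $\Ms_\rho(F)$ is built from the complexes
$$\iota_{T*}\Big(A_T\otimes\rho_T^*\big(\LL_T^{-1}\otimes
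\rho_{T*}(A_T\otimes\iota_T^*F)\big)\Big),$$
where $T\subset[k]\setminus\{l\}$ and $|T|\geq 2$.
\end{lm}
\begin{proof}
All subsets in this proof omit $l$. Let
$E_T=\CC_T\times_{S_T}\CC_T\subset Y$. It is an integral Cohen--Macaulay
variety. By base change and the projection formula, it suffices to filter
$I_D$ with successive quotients
\begin{equation}\label{box}
(A_T\boxtimes A_T)\otimes\LL_T^{-1}\quad\text{on }E_T .
\end{equation}

The bundle $\oh(s_T)$ defines a map $c_T$ from $\CC_T$ to a
$\proj^1$-bundle over $S_T$. On each fiber, $c_T$ contracts every component
except the one containing $s_T$. Let $G_T\subset E_T$ be the Cartier
divisor $\{c_T(a)=c_T(b)\}$. Since $\rho_{T*}\oh(s_T)$ has rank 2 and
determinant $\LL_T^{-1}$, the ideal of $G_T$ is the line bundle
(\ref{box}).

Two distinct points have the same image under $c_T$ exactly when they lie
on the same contracted subtree. Hence $G_T$ is supported on
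$$E_T\cap\Big(D\cup\bigcup_{U\subsetneq T}E_U\Big).$$
It is reduced at the generic point of the diagonal. At the generic point of
$E_T\cap E_U$, its equation is $t\,(y(a)-y(b))$, where $t$ is the smoothing
parameter of the node and $y$ is a coordinate on the contracted component.
So $G_T$ is generically reduced. It has no embedded points, and is
therefore reduced.

Order the sets as $T_1,\ldots,T_e$ by increasing cardinality. The last is
$[k]\setminus\{l\}$, for which $E_T=Y$. Let $J_h$ be the ideal of the
reduced union $D\cup E_{T_1}\cup\cdots\cup E_{T_h}$, so that $J_0=I_D$ and
$J_e=0$. Put $T=T_h$. The quotient $J_{h-1}/J_h$ is the image of $J_{h-1}$
in $\oh_{E_T}$. Since $G_T$ is reduced and every $U\subsetneq T$ precedes
$T$, this image lies in the ideal of $G_T$.

For the opposite inclusion, work near the fiber over a point $s\in S_T$. By
stability, there are markings $i,j\in T$ with different images under $c_T$
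in this fiber. Let $u:\CC\to\proj^1$ be the cross ratio of the moving point
with the markings $l,i,j$. Near $s$, the restriction of $u$ to $\CC_T$ is
$c_T$. So a local equation of $\{u(a)=u(b)\}\subset Y$ restricts to a local
equation of $G_T$. This equation vanishes on $D$. Let $U$ precede $T$. If
$U\not\subset T$, then $\CC_U$ and $\CC_T$ are disjoint. If $U\subset T$
and $s\in S_U$, then $U$ contains at most one of $i,j$, so $u$ is constant
on the fibers of $\CC_U$ and the equation vanishes on $E_U$. Thus, near
$E_T$, the equation lies in $J_{h-1}$.
\end{proof}

\section{Towers of Rational curves}
\subsection{Vanishing}
A {\em tower} over a projective scheme $V$ is a composition
$$f:Z=Z_m\to Z_{m-1}\to\cdots\to Z_0=V,\qquad m\geq 0,$$
in which each $Z_j\to Z_{j-1}$ is a family of stable pointed rational
curves, together with a {\em nonempty} subset of its marked sections. The
sum of these sections is denoted by $\Sigma_j$. The generic fibers are
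allowed to be singular. Define the line bundle
$$\omega_f^\Sigma=\bigotimes_{j=1}^m\omega_{Z_j/Z_{j-1}}(\Sigma_j)$$
on $Z$, with pull-backs understood. Towers are flat. Base changes,
compositions and fiber products of towers are towers. The bundle
$\omega^\Sigma$ commutes with base change and is multiplicative in
compositions and fiber products.

\begin{lm}\label{vanish}
Let $f:Z\to\operatorname{Spec}\com$ be a tower and $N$ a nef line bundle on
$Z$. Then $H^i(Z,\omega_f^\Sigma\otimes N)=0$ for all $i>0$.
\end{lm}
\begin{proof}
Suppose that some step has a singular generic fiber, and let
$Z_j\to Z_{j-1}$ be the first such step. Then $Z_{j-1}$ is integral and
maps into a boundary divisor of the moduli space. Hence $Z_j=Z'\cup Z''$ is
obtained by gluing two families along a section $s$. Write
$\Sigma_j=\Sigma'+\Sigma''$ accordingly, with names chosen so that
$\Sigma''\neq 0$. There is an exact sequence
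$$0\to\omega_{Z''/Z_{j-1}}(\Sigma'')\to\omega_{Z_j/Z_{j-1}}(\Sigma_j)
\to\omega_{Z'/Z_{j-1}}(\Sigma'+s)\to 0 .$$
Its flat pull-back to $Z$ reduces the Lemma to two towers with a smaller
total number of markings. By induction, all generic fibers may be assumed
smooth.

Each $Z_j$ is now a normal Gorenstein variety of dimension $j$. Let
$\Theta_j$ be the sum of the pull-backs of $\Sigma_1,\ldots,\Sigma_j$ to
$Z_j$, so that $\omega_f^\Sigma=\oh(K_Z+\Theta_m)$. We claim that
$$\Theta_j\sim_{\mathbb Q}\Gamma_j+H_j,$$
where $(Z_j,\Gamma_j)$ is klt and $H_j$ is an ample $\mathbb Q$-Cartier
divisor. The case $j=0$ is trivial. Assume the claim for $j-1$, and let
$g:Z_j\to Z_{j-1}$ be the projection. For small rational $\epsilon>0$, put
$$\Gamma=g^*\Gamma_{j-1}+(1-\epsilon)\Sigma_j,\qquad
H(\epsilon)=g^*H_{j-1}+\epsilon\Sigma_j .$$

The divisor $H(\epsilon)$ is nonnegative on curves not contained in
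$\Sigma_j$. For small $\epsilon$ it is ample on $\Sigma_j$, and hence nef.
Decreasing $\epsilon$, we may also assume that $H(2\epsilon)$ is nef. Since
$2H(\epsilon)=H(2\epsilon)+g^*H_{j-1}$,
$$(2H(\epsilon))^j\geq H(2\epsilon)\cdot(g^*H_{j-1})^{j-1}>0 .$$
So $H(\epsilon)$ is big.

To see that $(Z_j,\Gamma)$ is klt, take a log resolution $\widetilde S$ of
$Z_{j-1}$, of $\Gamma_{j-1}$, and of the locus of singular fibers. The
crepant pull-back of $\Gamma_{j-1}$ to $\widetilde S$ has coefficients less
than 1. The base change of $g$ to $\widetilde S$ is toroidal: at a node it
has the local form $xy=t_1^{a_1}\cdots t_{j-1}^{a_{j-1}}$. Its fibers are
reduced, and the relative dualizing sheaf commutes with base change. So the
crepant pull-back of $\Gamma$ is supported on the toroidal boundary and has
coefficients less than 1. This proves that the pair is klt. By Kodaira's
lemma, $H(\epsilon)$ is equivalent to an ample divisor plus an arbitrarily
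small effective divisor. Adding the latter to $\Gamma$ proves the claim.

The Kawamata--Viehweg theorem [KMM, Theorem 1-2-5] states that a line
bundle which is $\mathbb Q$-linearly equivalent to $K_Z+\Gamma+H$, with
$(Z,\Gamma)$ projective and klt and $H$ ample, has no higher cohomology.
Apply it with $\Gamma=\Gamma_m$ and $H=H_m+N$.
\end{proof}

\subsection{Positive complexes}
Let $V$ be a stratum of some $X_k$. A {\em basic} complex on $V$ is one of
the form
$$f_*(\omega_f^\Sigma\otimes N),$$
where $f:Z\to V$ is a tower and $N$ is a nef line bundle on $Z$. Nef line
bundles on $V$ are basic, with $m=0$. By flat base change and the
K\"unneth formula, pull-backs of basic complexes along morphisms of strata
are basic, and so are tensor products of basic complexes.

Let $\PP(V)$ be the class of complexes built from the direct images of
basic complexes on the strata $V'\subset V$. By Lemma \ref{vanish},
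\begin{equation}\label{point}
\text{the members of $\PP(X_3)$ have no cohomology in positive degrees.}
\end{equation}

\begin{lm}\label{closed}
For an inclusion of strata $i:V'\hookrightarrow V$,
$$i_*\PP(V')\subset\PP(V),\qquad i^*\PP(V)\subset\PP(V').$$
Moreover, $\PP(V)$ is closed under tensor products.
\end{lm}
\begin{proof}
The first inclusion holds by definition. For the second, we may assume that
$V'$ is a divisor in $V$. Consider $j_*G$, where $j:V''\hookrightarrow V$
is a stratum and $G$ is basic. If $V''\not\subset V'$, the two strata are
disjoint or meet transversally. Then $i^*j_*G$ is the direct image of the
basic complex $G|_{V'\cap V''}$. If $V''\subset V'$, write $j_*G=i_*G'$.
Then $i^*i_*G'$ is an extension of $G'$ and $G'\otimes\oh(-V')|_{V'}[1]$.
Both lie in $\PP(V')$, because the conormal bundle is nef.

Finally, $j_*G\otimes P=j_*(G\otimes j^*P)$. If $P\in\PP(V)$, then $j^*P$
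is built from complexes $h_*G''$, with $h$ the inclusion of a stratum in
$V''$ and $G''$ basic. We have $G\otimes h_*G''=h_*(h^*G\otimes G'')$, and
$h^*G\otimes G''$ is basic.
\end{proof}

Return to the notation of section \ref{strata}. Stability enters through
the next Lemma.

\begin{lm}\label{push}
Let $T,U\subset[k]$ have at least two elements each. Assume that $T\neq U$
or $T=U=[k]$. Let $W\subset\CC_T\cap\CC_U$ be a stratum, and let
$\rho_W:W\to V=\rho(W)$ be the projection. For every $P\in\PP(W)$,
$$\rho_{W*}\big((\lambda\otimes A_T\otimes A_U)|_W\otimes P\big)
\in\PP(V).$$
\end{lm}
\begin{proof}
After replacing $W$ by a smaller stratum, we may assume that
$P=f_*(\omega_f^\Sigma\otimes N)$ for a tower $f:Z\to W$.

In case (a) of section \ref{strata}, $W$ is either contained in $s_T$ or
disjoint from it. So $A_T|_W$ is a cotangent line or is trivial, and the
same holds for $A_U|_W$. Since $\lambda|_W$ is trivial, $P$ is being
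twisted by a nef line bundle on $W\cong V$.

In case (b), $s_T\cap W$ is empty or is a special section of $W$. In the
latter event, the markings lying at or beyond this section, as seen from
$W$, are exactly those of $[k]\setminus T$. The same holds for $U$, so
$s_T$ and $s_U$ cannot give the same special section. As $W$ has at least
three special sections,
$$(\lambda\otimes A_T\otimes A_U)|_W\cong\omega_{W/V}(\Sigma)$$
for a nonempty sum $\Sigma$ of distinct special sections. Thus
$Z\to W\to V$ is a tower, and the direct image is basic.
\end{proof}

\section{The Proof of Theorem \ref{koszul}}
\subsection{One Rung of the Ladder}
Let $\QQ_k$ be the class of complexes on $\CC=X_{k+1}$ built from the
complexes
\begin{equation}\label{gen}
\iota_{T*}(A_T\otimes\rho_T^*G),\qquad
T\subset[k],\quad |T|\geq 2,\quad G\in\PP(S_T).
\end{equation}
The choice $T=[k]$ shows that $\QQ_k$ contains $\rho^*\PP(S)$, and in
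particular $\oh_\CC$.

\begin{lm}\label{rung}
Let $B\in\kappa_{k+1}\otimes\PP(X_{k+1})$ and $Q\in\QQ_k$. Then:
\begin{enumerate}
\item[(i)] $\rho_*(B\otimes Q)\in\kappa_k\otimes\PP(X_k)$,
\item[(ii)] $\Ms_\rho(B\otimes Q)\in\QQ_k$.
\end{enumerate}
\end{lm}
\begin{proof}
We may assume that $Q$ has the form (\ref{gen}). By (\ref{rec}),
$B=\rho^*\kappa_k\otimes\lambda\otimes P$ with $P\in\PP(\CC)$. Let $U$ be
either $[k]$ or a set different from $T$, with $|U|\geq 2$. Each of
$\CC_T$, $\CC_U$ is $\CC$ or a boundary divisor, and they are not the same
boundary divisor. So they are Tor-independent, and $W=\CC_T\cap\CC_U$ is
empty or a stratum. We claim that
\begin{equation}\label{claim}
\rho_{U*}\big(A_U\otimes\iota_U^*(B\otimes Q)\big)
\in\kappa_k|_{S_U}\otimes\PP(S_U).
\end{equation}
If $W$ is empty, the complex is zero. Otherwise it is the direct image from
$V=\rho(W)$ of
$$\kappa_k|_V\otimes G|_V\otimes
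\rho_{W*}\big((\lambda\otimes A_T\otimes A_U\otimes P)|_W\big),$$
and the claim follows from Lemmas \ref{closed} and \ref{push}.

Part (i) is the case $U=[k]$ of (\ref{claim}). For part (ii), apply Lemma
\ref{diag} with a marking $l$ chosen {\em in $T$}. Every set $U$ which
occurs then omits $l$, and so differs from $T$. The corresponding piece of
$\Ms_\rho(B\otimes Q)$ is $\iota_{U*}(A_U\otimes\rho_U^*G')$, where $G'$ is
the tensor product of $\LL_U^{-1}$ with the complex in (\ref{claim}). By
(\ref{surplus}), $G'\in\PP(S_U)$.
\end{proof}

\subsection{The Induction}\label{induction}
Let $X=X_n$, and let $I\subset\oh_{X\times X}$ be the ideal of the
diagonal. For a bounded complex $F$ on $X$, define
$\Ms(F)=\mathrm{pr}_{2*}(I\otimes\mathrm{pr}_1^*F)$. There is a
distinguished triangle
$$\Ms(F)\to R\Gamma(X,F)\otimes\oh_X\to F .$$
Theorem \ref{koszul} will be deduced from a vanishing statement in which
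line bundles are replaced by complexes.

\begin{tmp}
If $B_1,\ldots,B_m\in\kappa\otimes\PP(X)$, then the complex
$$B_m\otimes\Ms\big(B_{m-1}\otimes\Ms(\cdots B_2\otimes\Ms(B_1)\cdots)\big)$$
has no hypercohomology in positive degrees.
\end{tmp}
\begin{proof}
Let $p_k:X\to X_k$ and $\rho_k:X_{k+1}\to X_k$ be the forgetful maps. For
$3\leq k<n$, put
$$\Phi_k(F)=p_{k+1}^*\,\Ms_{\rho_k}(p_{k+1*}F).$$
The octahedral axiom, applied to the chain
$$p_3^*p_{3*}F\to p_4^*p_{4*}F\to\cdots\to p_n^*p_{n*}F=F,$$
shows that $\Ms(F)$ is built from the complexes $\Phi_k(F)$. All of these
functors are exact. It is therefore enough to treat the words
$$F=B_m\otimes\Phi_{k_{m-1}}\big(\cdots
B_2\otimes\Phi_{k_1}(B_1)\cdots\big).$$
We prove, by descending induction on $k$ and for all $m$, that
\begin{equation}\label{star}
p_{k*}F\in\kappa_k\otimes\PP(X_k)\qquad
\text{whenever all $k_j\geq k$.}
\end{equation}
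For $k=n$, necessarily $m=1$, and (\ref{star}) is the hypothesis.

Let $k<n$. Cut the word at the places where $k_j=k$. This gives words
$F_1,\ldots,F_s$ which involve only functors $\Phi_{k'}$ with
$k'\geq k+1$. By induction,
$$B'_t=p_{k+1*}F_t\in\kappa_{k+1}\otimes\PP(X_{k+1}).$$
By the projection formula, each such $\Phi_{k'}$ commutes with tensoring by
a complex pulled back from $X_{k+1}$. Consequently,
$$p_{k*}F\cong\rho_{k*}\Big(B'_s\otimes\Ms_{\rho_k}\big(
\cdots B'_2\otimes\Ms_{\rho_k}(B'_1)\cdots\big)\Big).$$
Starting with $Q=\oh$, apply Lemma \ref{rung}(ii) $s-1$ times, and then
apply Lemma \ref{rung}(i). This proves (\ref{star}).

The case $k=3$ of (\ref{star}), together with (\ref{point}), completes the
proof.
\end{proof}

\subsection{Linear Resolutions}
Call a line bundle {\em admissible} if it has the form $\kappa\otimes N$
with $N$ nef. Admissible bundles lie in $\kappa\otimes\PP(X)$ and are
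closed under tensor products. Let $\GG$ be the class of finite direct sums
of the complexes in Theorem $1'$ for which all $B_j$ are admissible line
bundles.

Every $F\in\GG$ is a globally generated vector bundle with no higher
cohomology. This is seen by induction on $m$. Suppose $F\in\GG$ is a vector
bundle. It has no higher cohomology by Theorem $1'$, so $\Ms(F)$ is the
two-term complex $H^0(F)\otimes\oh\to F$ in degrees 0 and 1. Let $C$ be the
cokernel. For $a\gg0$, Serre vanishing and Theorem $1'$ give
$$H^0(\kappa^a\otimes C)=\mathbb H^1(\kappa^a\otimes\Ms(F))=0 .$$
Hence $C=0$. So $\Ms(F)$ is the kernel bundle $M_F$ of the evaluation map,
and $B\otimes M_F$ is again a vector bundle for admissible $B$. Note that
$B\otimes F$ and $B\otimes M_F$ both belong to $\GG$.

Now take $B_1,\ldots,B_r$ as in Theorem \ref{koszul}, and let
$\EE=B_1\oplus\cdots\oplus B_r$. For a vector bundle $F$, define
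$$\Gamma_*(F)=\bigoplus_{j\geq 0}H^0(X,F\otimes\Sym^j\EE).$$
This is a graded module over $R=\Gamma_*(\oh)$. For $F\in\GG$ and
$j\geq 1$, the bundle $M_F\otimes\Sym^j\EE$ lies in $\GG$ and has no higher
cohomology. We obtain an exact sequence
\begin{equation}\label{first}
0\to\Gamma_*(M_F)\to H^0(F)\otimes R\to\Gamma_*(F)\to 0,
\end{equation}
in which $\Gamma_*(M_F)$ vanishes in degree 0.

Let $K$ be $\oh$ or one of the bundles $M_F$. For $j\geq 1$, the Koszul
complex with terms $K\otimes\Lambda^a\EE\otimes\Sym^{j-a}\EE$ is exact, and
all its terms lie in $\GG$. It therefore remains exact on global sections.
Summing over $j$ gives an exact sequence of $R$-modules
\begin{equation}\label{second}
0\to\Gamma_*(K\otimes\Lambda^r\EE)(-r)\to\cdots\to
\Gamma_*(K\otimes\EE)(-1)\to\Gamma_*(K)_{\geq 1}\to 0 .
\end{equation}

We claim that $\Tor_i^R(\Gamma_*(F),\com)$ vanishes in degrees greater than
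$i$ for every $F\in\GG$. For $i=0$ this follows from (\ref{first}). Let
$i\geq 1$, and assume the claim for smaller indices. By (\ref{second}), the
module $\Tor_{i-1}^R(\Gamma_*(K)_{\geq1},\com)$ is filtered by subquotients
of
$$\Tor^R_{i-a}(\Gamma_*(K\otimes\Lambda^a\EE),\com)(-a),\qquad a\geq 1 .$$
Hence it vanishes in degrees greater than $i$. For $K=M_F$, the sequence
(\ref{first}) now gives the claim for $i$.

For $K=\oh$, the same computation shows that
$\Tor_i^R(\com,\com)=\Tor_{i-1}^R(R_{\geq 1},\com)$ vanishes in degrees
greater than $i$. It vanishes in degrees less than $i$ for any positively
graded algebra with $R_0=\com$. Thus $R$ is Koszul.

Take $r=1$ and $B=\kappa\otimes N$. An ample line bundle whose section ring
is generated in degree 1 is very ample and gives a projectively normal
embedding. The ideal is generated by quadrics because $R$ is Koszul.
Finally, $H^i(X,B^a)=0$ for $0<i<\dim X$ and all integers $a$. This holds
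for $a>0$ by Theorem $1'$, for $a=0$ because $X$ is rational, and for $a<0$
by Kodaira vanishing. So $R$ is Cohen--Macaulay, and Theorem \ref{koszul}
is proved.

\section{The Proof of Theorem \ref{syz}}
Each factor of $\kappa$ beyond the first will absorb one kernel bundle.

\begin{lm}\label{absorb}
If $B$ is an admissible line bundle, then $\kappa\otimes M_B\in\PP(X)$.
\end{lm}
\begin{proof}
We first show that
\begin{equation}\label{lam}
\lambda\otimes\QQ_k\subset\PP(X_{k+1}).
\end{equation}
Consider a complex (\ref{gen}) in which $G$ is the direct image of a basic
complex $G_0$ on a stratum $V\subset S_T$. The family $\rho_T^{-1}(V)$ is a
tree of strata $W$ of type (b), glued along sections. Root the tree at the
component containing $s_T$, or at any component if $T=[k]$. Order the
components outward from the root, and filter the restriction of $A_T$ by
vanishing on the first few of them. Each quotient is $\oh_W$ or
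$\oh_W(-s)$, where $s$ is a single special section. The bundles
$\lambda|_W$ and $\lambda|_W(-s)$ are nef, and $\rho_W^*G_0$ is basic. By
flat base change, the product of $\lambda$ with (\ref{gen}) is built from
direct images of basic complexes. This proves (\ref{lam}).

By section \ref{induction}, $M_B$ is built from the complexes
$\Phi_k(B)=p_{k+1}^*Q$, where $Q=\Ms_{\rho_k}(p_{k+1*}B)$. By (\ref{star})
and Lemma \ref{rung}(ii), $Q\in\QQ_k$. So
$\kappa_{k+1}\otimes Q\in\PP(X_{k+1})$ by (\ref{rec}) and (\ref{lam}). For
every $j$, the inclusion $\rho_j^*\PP(X_j)\subset\QQ_j$ and (\ref{lam})
give
$$\lambda\otimes\rho_j^*\PP(X_j)\subset\PP(X_{j+1}).$$
Applying this for $j=k+1,\ldots,n-1$ and using (\ref{rec}) yields
$\kappa\otimes p_{k+1}^*Q\in\PP(X)$.
\end{proof}

Let $B=\kappa^p\otimes N$. It is admissible, so it is very ample and its
positive powers have no higher cohomology. By the criterion of Green and
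Lazarsfeld [EL, Section 1], such a bundle has property $(\mathrm{N}_p)$ if
$H^1(\Lambda^iM_B\otimes B^j)=0$ for $1\leq i\leq p+1$ and $j\geq 1$. In
characteristic 0, it is enough to prove
$$H^1(X,M_B^{\otimes i}\otimes B^j)=0$$
in the same range. The case $i=1$ is contained in Theorem $1'$.

Let $2\leq i\leq p+1$, and put $B'=M_B^{\otimes(i-2)}\otimes B^j$. Since
$pj\geq i-1$, the bundle
$$B'=\kappa\otimes(\kappa\otimes M_B)^{\otimes(i-2)}\otimes
\kappa^{pj-i+1}\otimes N^j$$
lies in $\kappa\otimes\PP(X)$ by Lemmas \ref{closed} and \ref{absorb}.
Push the sheaf $I\otimes\big((B'\otimes M_B)\boxtimes B\big)$ forward along
each of the two projections of $X\times X$. This gives
$$R\Gamma(X,M_B^{\otimes i}\otimes B^j)\cong
R\Gamma\big(X,B\otimes\Ms(B'\otimes\Ms(B))\big).$$
The right side has no cohomology in positive degrees, by Theorem $1'$
applied to $B,B',B$. Theorem \ref{syz} follows.

\begin{thebibliography}{KMM}
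\bibitem[Br]{Br} L. Braun, {\em The moduli space of stable rational curves
with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.
\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, {\em $\M$ is not a Mori
dream space}, Duke Math. J. {\bf 164} (2015).
\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, {\em Syzygies and Koszul
cohomology of smooth projective varieties of arbitrary dimension}, Invent.
Math. {\bf 111} (1993).
\bibitem[EFL]{EFL} C. Eur, A. Fink and M. Larson, {\em Vanishing theorems
for combinatorial geometries}, arXiv:2510.05207.
\bibitem[F]{F} {\em The F-conjecture is false}, arXiv:2612.44920.
\bibitem[FM]{FM} M. Fedorchuk and A. Mellit, {\em Symmetric and
non-symmetric F-conjectures are equivalent}, preprint, 2025.
\bibitem[IM]{IM} S. P. Inamdar and V. B. Mehta, {\em Frobenius splitting of
Schubert varieties and linear syzygies}, Amer. J. Math. {\bf 116} (1994).
\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, {\em
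Introduction to the minimal model problem}, Adv. Stud. Pure Math. {\bf 10}
(1987).
\bibitem[KM]{KM} S. Keel and J. McKernan, {\em Contractible extremal rays
on $\M$}, arXiv:alg-geom/9607009.
\bibitem[KT]{KT} S. Keel and J. Tevelev, {\em Equations for $\M$},
Internat. J. Math. {\bf 20} (2009).
\bibitem[O]{O} D. Orlov, {\em Projective bundles, monoidal transformations,
and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser.
Mat. {\bf 56} (1992).
\bibitem[P]{P} R. Pandharipande, {\em The symmetric function
$h^0(\M,\LL_1^{x_1}\otimes\LL_2^{x_2}\otimes\cdots\otimes\LL_n^{x_n})$},
J. Algebraic Geom. {\bf 6} (1997).
\bibitem[Pa]{Pa} G. Pareschi, {\em Koszul algebras associated to adjunction
bundles}, J. Algebra {\bf 157} (1993).
\bibitem[V]{V} E. Viehweg, {\em Weak positivity and the additivity of the
Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. {\bf 1}
(1983).
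\end{thebibliography}

\end{document}
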